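# Policy iteration for continuous-time mean-field games and control: global convergence and a concave counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper examines the two policy iterations behind continuous-time q-learning for mean-field games (MFG) and mean-field control (MFC). For the planner's iteration in McKean–Vlasov diffusion models, we answer the open convergence question in the negative. For every horizon and temperature there is a smooth concave one-dimensional problem on which the iteration, started from a centered Gaussian policy, is well defined and has a strictly suboptimal limit on an open set of initial conditions. For the decoupled iteration, we prove super-exponential convergence from every initialization, without damping, whenever a Lipschitz equilibrium exists. This covers monotone MFG and, through marginal rewards, concave MFC in jump-diffusion models. In both cases the iteration count is dimension-free and polynomial in the horizon and the inverse temperature, and the iteration is stable under approximation errors.

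## 1 Introduction

Mean-field games [17] and mean-field control describe large populations that compete or cooperate. Wei, Yu and Yuan [26] placed both problems in one continuous-time reinforcement learning framework, extending [11, 25]. They characterize the q-function of a population-dependent policy by a martingale condition, and they characterize equilibria and social optima as fixed points of two Gibbs maps. Their analysis does not show that iterating either map finds a solution.

**Policy iteration for a single agent.** For nondegenerate diffusions, convergence is well understood [12, 10, 19, 23]. Policy improvement differentiates the value function, and parabolic smoothing restores the lost derivative. Deterministic problems have no such smoothing. There, general convergence theorems assume extra continuity properties of the iterates [18, 15], or add viscosity to the scheme [22].

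**Policy iteration in mean-field models.** Without common noise the population law moves deterministically, even when each agent diffuses. Wang, Wei and Yu [24] recently identified the convergence of policy iteration for MFC in McKean–Vlasov diffusion models as an open problem. They proved convergence in a two-state model with Wright–Fisher common noise.

**Our contributions.** We show that the two iterations of [26] behave in opposite ways.

- **Global convergence of the decoupled iteration.** If a Lipschitz equilibrium exists, the error after $n$ steps is at most $L^n/(n/2)!$ times the initial error (Theorem 3.2). No damping or smallness condition is used. The bound also accounts for inexact policy evaluation, as occurs in the non-realizable case left open in [26].

- **One convergent method for MFG and MFC.** For monotone games and concave control problems, $L$ is dimension-free and polynomial in the horizon and the inverse temperature (Theorem 3.3 and Corollary 3.4).

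- **Failure of the planner's iteration.** This iteration can fail with linear dynamics, a smooth concave reward, a smooth optimal value and a centered Gaussian initial policy, however short the horizon (Theorem 4.2). In fact, the mean actions of its iterates at a given state can form any prescribed sequence (Theorem 4.3). The decoupled iteration solves the same examples at a factorial rate (Proposition 4.5).

**Related studies.** The closest positive result is due to Höfer, Laurière, Soner and Yan [9]. They prove factorial convergence of best-response iteration in finite-state $N$-player games, with constants that deteriorate with $N$ and the number of states. We also iterate a backward Volterra inequality, but ours holds on the space of measures and needs no uniform regularity of the iterates. Lipschitz solutions of master equations were introduced in [3] through a short-time fixed point, and [7] reaches long horizons by a recursive local scheme. Population-independent methods include policy iteration [4, 16], fictitious play [6] and mirror-prox [1]. Population-dependent learning in discrete time appears in [20].

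Our stability estimate is an entropic form of the Lasry–Lions argument [17, 5], and the use of marginal rewards for a planner's problem is classical [17, 5]. The recursion in Proposition 4.5 is related to the value-gradient method of [2]. To our knowledge, the construction behind Theorem 4.3 is new.

Section 2 defines the model and the two iterations. Sections 3 and 4 state the positive and negative results. Section 5 contains all proofs, and Section 6 discusses what remains open.

## 2 Formulation of the Exploratory Mean-Field Problem

### 2.1 Dynamics and value functions

Fix a horizon $T>0$, a scalar volatility $\sigma>0$, a temperature $\gamma>0$ and an action space $\mathcal A$. Write $\langle\varphi,\mu\rangle=\int\varphi\,d\mu$. For a drift $b$, a jump size $\Gamma$ and a jump intensity $\eta\ge0$, set
$$\mathcal B^{t,\mu,a}v(x)=b(t,x,\mu,a)\cdot\nabla v(x)+\eta(t)\big[v(x+\Gamma(t,x,\mu,a))-v(x)\big],\qquad x\in\mathbb R^d .$$

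A policy is a Borel family of densities $\pi(a|t,x,\mu)$, with entropy $\mathcal E_\pi=-\int\pi\log\pi\,da$. An agent who uses $\hat\pi$ against a flow $(\mu_s)$ follows the Markov process with generator
$$\tfrac{\sigma^2}{2}\Delta+\int_{\mathcal A}\mathcal B^{s,\mu_s,a}\,\hat\pi(a|s,x,\mu_s)\,da .$$
The population flow $(\mu_s^\pi)_{s\ge t}$ starts from $\mu$ and equals the law of an agent who uses $\pi$ against it. This is the exploratory model of [26], without discounting and with the jump compensator included in $b$.

The decoupled value function and the planner's value are
$$J_d(t,x,\mu;\hat\pi,\pi)=\mathbb E_{t,x}\Big[\int_t^T\Big(\int r\hat\pi\,da+\gamma\mathcal E_{\hat\pi}\Big)(s,X_s,\mu_s^\pi)\,ds+g(X_T,\mu_T^\pi)\Big],$$
$$J^{MFC}(t,\mu;\pi)=\langle J_d(t,\cdot,\mu;\pi,\pi),\mu\rangle .$$
The exploitability of $\pi$ is
$$\operatorname{Expl}(\pi)=\sup_{t,x,\mu,\hat\pi}\big[J_d(t,x,\mu;\hat\pi,\pi)-J_d(t,x,\mu;\pi,\pi)\big].$$
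An equilibrium policy is one whose exploitability is zero.

### 2.2 The two iterations

Let $\mathcal G(q)=e^{q/\gamma}/\int e^{q/\gamma}da$. The *decoupled iteration* and the *planner's iteration* are
$$\pi_{n+1}=\mathcal G\Big(\mathcal B^{t,\mu,a}J_d(t,\cdot,\mu;\pi_n,\pi_n)+r\Big),\tag{DI}$$
$$\pi_{n+1}=\mathcal G\Big(\mathcal B^{t,\mu,a}\frac{\delta J^{MFC}}{\delta\mu}(t,\mu;\pi_n)+r\Big).\tag{PI}$$
In the notation of [26], the right-hand sides are $\mathcal I^{MFG}(\pi_n,\pi_n)$ and $\mathcal I^{MFC}(\pi_n)$. Up to terms independent of $a$, the arguments of $\mathcal G$ are the decoupled Iq-function and the essential q-function of that paper.

## 3 Convergence of the Decoupled Iteration

Let $\|\varphi\|_1=\|\varphi\|_\infty+\|\nabla\varphi\|_\infty$ on $C_b^1(\mathbb R^d)$. We use the complete metric
$$\rho(\mu,\nu)=\sup_{\|\varphi\|_1\le1}\langle\varphi,\mu-\nu\rangle,$$
which metrizes weak convergence on $\mathcal P(\mathbb R^d)$.

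**Assumption 3.1.** The set $\mathcal A$ is compact with positive Lebesgue measure, and $da$ is normalized to have mass one. The functions $b,\Gamma,r,\eta$ are Borel and bounded by $K$. The functions $b,\Gamma,r$ are $K$-Lipschitz in $\mu$. The map $\mu\mapsto g(\cdot,\mu)\in C_b^1$ is bounded by $K$ and $K$-Lipschitz.

### 3.1 A general convergence theorem

Let $\mathcal Q$ consist of the bounded Borel functions $q(t,x,\mu,a)$ that are Lipschitz in $\mu$, uniformly in the other variables. Define
$$\mathcal Tq=\mathcal B^{t,\mu,a}J_d\big(t,\cdot,\mu;\mathcal G(q),\mathcal G(q)\big)+r .$$
Then (DI) reads $q_{n+1}=\mathcal Tq_n$. Lemma 5.2 shows that $\mathcal T$ maps $\mathcal Q$ into itself and that the associated flows are Lipschitz in the initial law.

**Theorem 3.2.** *Let Assumption 3.1 hold, and suppose that $\mathcal T$ has a fixed point $q^*\in\mathcal Q$. Let $\Lambda\ge1$ bound the Lipschitz constants in $\mu$ of $q^*$ and of its population flow. There is $C=C(K,\sigma)$ such that the following hold with $L=C(1+T)^3(1+\gamma^{-1})\Lambda^2$.*

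*(i) Every $q\in\mathcal Q$ satisfies $\operatorname{Expl}(\mathcal G(q))\le L\|q-q^*\|_\infty$.*

*(ii) If $q_n\in\mathcal Q$ and $\|q_{n+1}-\mathcal Tq_n\|_\infty\le\varepsilon$ for all $n$, then*
$$\|q_n-q^*\|_\infty\le\frac{L^n}{(n/2)!}\,\|q_0-q^*\|_\infty+\varepsilon\sum_{k<n}\frac{L^k}{(k/2)!}.$$

Half-integer factorials are defined by the Gamma function. The first coefficient is at most $2^{-n}$ once $n\ge8eL^2$, and the sum is bounded in $n$. The Lipschitz constants of the $q_n$ do not enter the bound.

### 3.2 Mean-field games

**Theorem 3.3.** *Let Assumption 3.1 hold with $b,\Gamma$ independent of $\mu$ and $r=r_0(t,x,a)+r_1(t,x,\mu)$, where $r_0,r_1$ are bounded. Suppose that*
$$\langle r_1(t,\cdot,\mu)-r_1(t,\cdot,\nu),\mu-\nu\rangle\le0,\qquad\langle g(\cdot,\mu)-g(\cdot,\nu),\mu-\nu\rangle\le0 .\tag{3.1}$$
*Then for all $T,\gamma>0$, the operator $\mathcal T$ has a unique fixed point in $\mathcal Q$. The conclusions of Theorem 3.2 hold with $L=C(K,\sigma)(1+T)^9(1+\gamma^{-1})^3$.*

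### 3.3 Mean-field control

Let $b,\Gamma$ be independent of $\mu$. Suppose that the planner's objective has the form
$$J^{MFC}(t,\mu;\pi)=\int_t^T\Big[\Big\langle\int r_0\pi\,da+\gamma\mathcal E_\pi,\ \mu_s^\pi\Big\rangle+U(s,\mu_s^\pi)\Big]ds+V(\mu_T^\pi),$$
with $r_0(t,x,a)$ bounded. Its *marginal game* has running reward $r_0+\delta U/\delta\mu$ and terminal reward $\delta V/\delta\mu$.

**Corollary 3.4.** *Suppose that $U(t,\cdot)$ and $V$ are concave and that the marginal game satisfies Assumption 3.1. Then Theorem 3.3 applies to this game. Moreover, for all $q\in\mathcal Q$ and all $(t,\mu)$,*
$$\sup_\pi J^{MFC}(t,\mu;\pi)-J^{MFC}(t,\mu;\mathcal G(q))\le L\|q-q^*\|_\infty .$$

Thus (DI), run on the marginal rewards, reaches the social optimum at the rate of Theorem 3.2.

## 4 Failure of the Planner's Iteration

### 4.1 A concave model

Take $d=1$, $\mathcal A=\mathbb R$ with Lebesgue measure, and
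$$dX_s=a_s\,ds+\sigma\,dW_s,\qquad r=-\tfrac12a^2-f(t,\bar\mu),\qquad g=0,\tag{4.1}$$
where $\bar\mu$ is the mean of $\mu\in\mathcal P_2(\mathbb R)$. In this model we write $x$ for the mean.

Let $\langle x\rangle=\sqrt{1+x^2}$. Let $S^p$ consist of the smooth functions on $[0,T]\times\mathbb R$ satisfying $|\partial_t^i\partial_x^j\varphi|\le C_{ij}\langle x\rangle^{p-j}$ for all $i,j$. The space $S^2$ is complete under the seminorms
$$|\varphi|_k=\max_{i+j\le k}\ \sup\,\langle x\rangle^{j-2}|\partial_t^i\partial_x^j\varphi| .$$
Fix $\tau\in(0,T)$. Let $\mathcal C$ be the closed cone of those $f\in S^2$ that are convex in $x$ and vanish for $t\le\tau$.

For a feedback $\alpha$, let $X^\alpha_s(t,x)$ solve $\dot X=\alpha(s,X)$ with $X_t=x$. Define
$$\alpha_0=0,\qquad u_n(t,x)=\int_t^T\big(\tfrac12\alpha_n^2+f\big)(s,X^{\alpha_n}_s(t,x))\,ds,\qquad\alpha_{n+1}=-\partial_xu_n .\tag{4.2}$$
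Let $u^*(t,x)$ be the infimum of $\int_t^T(\frac12\dot X^2+f(s,X))ds$ over paths with $X_t=x$.

**Lemma 4.1.** *Let $f\in\mathcal C$ and $c_\gamma=\frac\gamma2\log(2\pi\gamma)$.*

*(i) We have $\alpha_n\in S^1$, $u_n\in S^2$ and $u_{n+1}\le u_n$. The iteration (PI) started from $\pi_0=\mathcal N(0,\gamma)$ satisfies*
$$\pi_n=\mathcal N(\alpha_n(t,\bar\mu),\gamma),\qquad J^{MFC}(t,\mu;\pi_n)=c_\gamma(T-t)-u_n(t,\bar\mu).$$

*(ii) The function $u^*$ is smooth, and convex in $x$, and $\alpha^*=-\partial_xu^*$ is Lipschitz in $x$. The policy $\mathcal N(\alpha^*(t,\bar\mu),\gamma)$ is optimal, with value $c_\gamma(T-t)-u^*(t,\bar\mu)$.*

Each $\pi_n$ has full support and constant entropy, and is Lipschitz from $\mathcal W_2$ to total variation. These are the admissibility requirements of [26].

### 4.2 Non-convergence

**Theorem 4.2.** *For all $T,\sigma,\gamma>0$ and $\tau\in(0,T)$ there is $f\in\mathcal C$ such that (PI), started from $\mathcal N(0,\gamma)$, satisfies*
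$$\lim_{n\to\infty}J^{MFC}(t,\mu;\pi_n)<\sup_\pi J^{MFC}(t,\mu;\pi)\qquad\text{whenever }0\le\bar\mu<\tau-t .$$

This follows from a stronger statement. Put
$$F_n(f)=\partial_xu_n(\tau,0)=-\alpha_{n+1}(\tau,0),\qquad F_*(f)=\partial_xu^*(\tau,0).$$

**Theorem 4.3.** *Let $(c_n)_{n\ge0}$ be any real sequence, $c_*\in\mathbb R$ and $\zeta>0$. There is $f\in\mathcal C$ such that $F_n(f)=c_n$ for every $n$ and $|F_*(f)-c_*|<\zeta$.*

**Remark 4.4.** Replacing $f$ by $\lambda^2f(t,x/\lambda)$ multiplies the optimality gap at $\bar\mu=0$ by $\lambda^2$ and preserves $\|\partial_x^2f\|_\infty$. The gap can therefore be arbitrarily large. Also, (4.2) is Howard's algorithm for a scalar convex deterministic problem with finite horizon, so both theorems apply to that algorithm.

### 4.3 The decoupled iteration on the same model

The model (4.1) has unbounded coefficients, so we treat it separately. The marginal reward of an agent at position $y$ is $-\frac12a^2-y\,\partial_xf(t,\bar\mu)$.

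**Proposition 4.5.** *Let $f\in\mathcal C$. With this reward, (DI) started from $\mathcal N(0,\gamma)$ produces policies $\mathcal N(\beta_n(t,\bar\mu),\gamma)$ satisfying*
$$|\beta_n-\alpha^*|(t,x)\le C_f\,\langle x\rangle\,\frac{(T^2\|\partial_x^2f\|_\infty/2)^n}{n!}.$$

The two updates are
$$\alpha_{n+1}=-\int_t^T(\partial_xf+\alpha_n\partial_x\alpha_n)(s,X_s^{\alpha_n})\,\partial_xX^{\alpha_n}_s\,ds,\qquad\beta_{n+1}=-\int_t^T\partial_xf(s,X_s^{\beta_n})\,ds .\tag{4.3}$$
Only the first differentiates the current policy with respect to the population. This loss of one derivative per step drives the counterexample.

## 5 Proofs

### 5.1 Linear estimates

In Sections 5.1–5.3, $C$ depends only on $K$ and $\sigma$. Let $H(q)=\gamma\log\int e^{q/\gamma}da$. We use the elementary relations
$$H(q)=\int q\pi\,da+\gamma\mathcal E_\pi+\gamma\,\mathrm{KL}(\pi|\mathcal G(q)),\tag{5.1}$$
$$\gamma\,\mathrm{KL}(\mathcal G(q)|\mathcal G(q'))\le2\|q-q'\|_\infty,\qquad\gamma\|\mathcal G(q)-\mathcal G(q')\|_{L^1}\le2\|q-q'\|_\infty .\tag{5.2}$$

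For a continuous flow $\nu$ and a Borel policy $\pi(a|t,x)$, write $\mathcal B^{\nu,\pi}=\int\mathcal B^{t,\nu_t,a}\pi\,da$. The associated martingale problem is well posed, since the drift and the jump intensity are bounded [21]. Equations below are understood in the mild sense, with values in $C_b^1$.

**Lemma 5.1.** *(i) For $\varphi\in C_b^1$ and bounded Borel $h$, the function $v(t,x)=\mathbb E_{t,x}[\varphi(X_S)+\int_t^Sh\,ds]$ is the unique solution of*
$$\partial_tv+\tfrac{\sigma^2}2\Delta v+\mathcal B^{\nu,\pi}v+h=0,\qquad v(S)=\varphi.\tag{5.3}$$
*If $|h(s,\cdot)|\le\bar h(s)$, then*
$$\|v(t)\|_1\le C\|\varphi\|_1+C\int_t^S\big(1+(s-t)^{-1/2}\big)\bar h(s)\,ds .$$

*(ii) The laws $m,m'$ generated by $(\nu,\pi)$ and $(\nu',\pi')$ satisfy*
$$\rho(m_S,m'_S)\le C\rho(m_t,m_t')+C\int_t^S\big[\rho(\nu_s,\nu'_s)+\langle\|\pi-\pi'\|_{L^1},m_s\rangle\big]ds .$$
*The term $\rho(\nu_s,\nu_s')$ is absent if $b,\Gamma$ do not depend on $\mu$.*

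*Proof.* We have $\|\mathcal B^{\nu,\pi}v\|_\infty\le2K\|v\|_1$. In every dimension,
$$\|\nabla e^{s\sigma^2\Delta/2}\varphi\|_\infty\le\min\{\|\nabla\varphi\|_\infty,\ \|\varphi\|_\infty/(\sigma\sqrt s)\}.$$
Duhamel's formula is therefore a contraction on intervals of length $s_0(K,\sigma)$. The solution lies in $W^{1,2}_{p,\mathrm{loc}}$ for every finite $p$. The Itô–Krylov formula [13, §2.10], applied between jumps, gives Dynkin's formula for it along any of our processes. In particular it gives the probabilistic representation.

For $S-t\le s_0$, the contraction shows that the transition operators satisfy
$$\|P_{t,S}\varphi\|_1\le C\|\varphi\|_1,\qquad\|P_{t,S}\varphi\|_1\le C\big(1+(S-t)^{-1/2}\big)\|\varphi\|_\infty .$$
Both bounds extend to longer intervals because $P_{t,S}=P_{t,t+s_0}P_{t+s_0,S}$ and the second factor contracts the supremum norm. This proves (i).

For (ii), let $v$ solve (5.3) with the primed coefficients, $h=0$ and $\|\varphi\|_1\le1$. Then
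$$\langle\varphi,m_S-m'_S\rangle=\langle v(t),m_t-m'_t\rangle+\int_t^S\langle(\mathcal B^{\nu,\pi}-\mathcal B^{\nu',\pi'})v,m_s\rangle\,ds ,$$
and $\|v(s)\|_1\le C$. ∎

**Lemma 5.2.** *For $q\in\mathcal Q$, the population flow of $\mathcal G(q)$ exists, is unique and is Lipschitz in the initial law. Moreover, $\mathcal Tq\in\mathcal Q$.*

*Proof.* Apply Lemma 5.1(ii) and (5.2) to the policies $\mathcal G(q(s,x,\nu_s,\cdot))$. Picard iteration and Gronwall's inequality give the statements on the flow.

By (5.1), the entropy of $\mathcal G(q)$ is bounded and Lipschitz in $\mu$. Subtract the evaluation equations along two flows and apply Lemma 5.1(i). This shows that $J=J_d(\cdot\,;\mathcal G(q),\mathcal G(q))$ is bounded and Lipschitz in $\mu$ with values in $C_b^1$.

Along a flow $m$, both $m_s$ and $J(s,x,m_s)$ are uniformly $\frac12$-Hölder in $s$. Hence $J$ is jointly continuous and $\nabla_xJ$ is Borel. ∎

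For a given flow $\nu$, the same contraction solves
$$\partial_tu+\tfrac{\sigma^2}2\Delta u+H(\mathcal B^{t,\nu_t,a}u+r)=0,\qquad u(T)=g(\cdot,\nu_T).\tag{5.4}$$
Denote the solution by $u^\nu$ and its Gibbs policy by $\pi^\nu$. Note that
$$H(q)-H(q')=\int(q-q')\bar\pi\,da,\qquad\bar\pi=\int_0^1\mathcal G(\lambda q+(1-\lambda)q')\,d\lambda .\tag{5.5}$$
Taking $q'=r$ turns (5.4) into (5.3) with $|h|\le K$. Thus $\|u^\nu(t)\|_1\le C(1+T)$.

Let $v$ be the value of a policy $\pi$ against another flow $m$. By (5.1), $u^\nu-v$ solves (5.3) with coefficients $(m,\pi)$, terminal value $g(\cdot,\nu_T)-g(\cdot,m_T)$ and source
$$h=\gamma\,\mathrm{KL}(\pi|\pi^\nu)+\int\big[(\mathcal B^{s,\nu_s,a}-\mathcal B^{s,m_s,a})u^\nu+r(\nu_s)-r(m_s)\big]\pi\,da .\tag{5.6}$$

### 5.2 Proof of Theorem 3.2

Let $q\in\mathcal Q$ satisfy $|q-q^*|(s,\cdot)\le e(s)$ for a continuous function $e$. Fix $(t,\mu)$. Let $m$ be the flow of $\mathcal G(q)$. Let $m^*_s=\mathcal S_{t,s}\mu$ be the flow of $\mathcal G(q^*)$.

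*Step 1: comparison of flows.* On an interval $[s,s']$, Lemma 5.1(ii), (5.2) and Gronwall's inequality give
$$\rho(m_{s'},\mathcal S_{s,s'}m_s)\le C\gamma^{-1}\exp\{C(1+\Lambda/\gamma)(s'-s)\}\int_s^{s'}e .$$
For a partition $(s_i)$ of $[t,s]$, telescope the measures $\mathcal S_{s_i,s}m_{s_i}$. Each $\mathcal S_{s_i,s}$ is $\Lambda$-Lipschitz. Letting the mesh tend to zero, we obtain
$$D:=\sup_{s\ge t}\rho(m_s,m_s^*)\le C\Lambda\gamma^{-1}\int_t^Te .\tag{5.7}$$

*Step 2: comparison of values.* Since $\mathcal Tq^*=q^*$, the value of $\mathcal G(q^*)$ along $m^*$ solves (5.4). It is therefore $u^{m^*}$, and $\pi^{m^*}=\mathcal G(q^*(s,x,m_s^*,\cdot))$.

Let $v$ be the value of $\pi=\mathcal G(q(s,x,m_s,\cdot))$ against $m$. By (5.2), the source (5.6) satisfies $|h(s)|\le2e(s)+C(1+T+\Lambda)D$. Lemma 5.1(i) and (5.7) yield
$$\|(u^{m^*}-v)(t)\|_1\le C(1+T)^{5/2}(1+\gamma^{-1})\Lambda^2\int_t^T\frac{e(s)}{\sqrt{s-t}}\,ds .\tag{5.8}$$

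*Step 3: iteration.* Both flows start from $\mu$, so
$$(\mathcal Tq-q^*)(t,\cdot,\mu,a)=\mathcal B^{t,\mu,a}(v-u^{m^*})(t).$$
For a suitable $C$ in the definition of $L$, it follows that
$$|\mathcal Tq-q^*|(t,\cdot)\le\mathcal Ke(t):=\frac{L}{2\sqrt T}\int_t^T\frac{e(s)}{\sqrt{s-t}}\,ds .$$
The beta integral gives $\mathcal K^n1\le L^n/(n/2)!$. Induction with the majorants $e_0=\|q_0-q^*\|_\infty$ and $e_{n+1}=\mathcal Ke_n+\varepsilon$ proves (ii).

For (i), let $\hat v$ be the value of any policy against $m$. Dropping the nonnegative term $\mathrm{KL}$ in (5.6) gives $\hat v\le u^{m^*}+C(1+T)^2D$. Combine this with (5.7) and (5.8) for the constant function $e=\|q-q^*\|_\infty$. ∎

### 5.3 Proofs of Theorem 3.3 and Corollary 3.4

By (5.5) and Lemma 5.1(i),
$$\|u^\nu(s)-u^{\nu'}(s)\|_1\le C(1+T)\sup\rho(\nu,\nu').\tag{5.9}$$
Fix $(t,\mu)$. The map sending $\nu$ to the law generated by $\pi^\nu$ from $\mu$ is continuous, by (5.9) and Lemma 5.1(ii). Its image is tight and equicontinuous in time. Schauder's theorem gives a fixed point $m$.

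Let $m'$ be such a fixed point for $(t,\mu')$. Put
$$\delta=\rho(\mu,\mu'),\qquad D=\sup_s\rho(m_s,m'_s),\qquad I=\int_t^T\langle\mathrm{KL}(\pi^m|\pi^{m'}),m_s\rangle\,ds .$$
Formula (5.6) gives
$$\langle(u^{m'}-u^m)(t),\mu\rangle=\gamma I+\int_t^T\langle r_1(m'_s)-r_1(m_s),m_s\rangle ds+\langle g(m_T')-g(m_T),m_T\rangle .$$
Add the same identity with the roles exchanged. By (3.1) and (5.9),
$$\gamma I\le\langle(u^{m'}-u^m)(t),\mu-\mu'\rangle\le C(1+T)D\delta .$$
Lemma 5.1(ii) and Pinsker's inequality give $D\le C\delta+C\sqrt{TI}$. Hence
$$D\le C(1+T)^2(1+\gamma^{-1})\,\delta .\tag{5.10}$$

In particular $m=m^{t,\mu}$ is unique. Define $q^*=\mathcal B^{t,\mu,a}u^{m^{t,\mu}}(t)+r$. By (5.9) and (5.10), it is Lipschitz in $\mu$ with constant $C(1+T)^3(1+\gamma^{-1})$.

Uniqueness implies that the restriction of $m$ to $[s,T]$ is $m^{s,m_s}$. As in Lemma 5.2, this shows that $q^*$ is Borel. It also shows that $m$ is the population flow of $\mathcal G(q^*)$, with value $u^m$. Therefore $\mathcal Tq^*=q^*$. Theorem 3.2 applies with $\Lambda=C(1+T)^3(1+\gamma^{-1})$, and its part (ii) gives uniqueness of the fixed point. This proves Theorem 3.3.

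For the corollary, concavity implies (3.1). It also gives
$$U(s,\mu_s^{\pi'})-U(s,\mu_s^\pi)\le\Big\langle\frac{\delta U}{\delta\mu}(s,\mu_s^\pi),\ \mu_s^{\pi'}-\mu_s^\pi\Big\rangle,$$
and likewise for $V$. The dynamics do not depend on the population. Thus $J^{MFC}(\pi')-J^{MFC}(\pi)$ is at most the average gain, in the marginal game, from deviating against $\mu^\pi$ to $\pi'(\cdot|s,x,\mu_s^{\pi'})$. This gain is at most $\operatorname{Expl}(\pi)$, so Theorem 3.2(i) applies. ∎

### 5.4 Proofs of Lemma 4.1 and Proposition 4.5

Write $[\varphi]_k=\max_{j\le k}\sup\langle x\rangle^{j-p}|\partial_x^j\varphi|$, with $p=1$ for feedbacks and $p=2$ for costs and values. If $[\alpha]_k\le M$ with $k\ge1$, the variational equations give $\langle X^\alpha\rangle\asymp\langle x\rangle$ and
$$|\partial_x^jX^\alpha|\le C\langle x\rangle^{1-j}\quad(1\le j\le k),\qquad|\partial_x^{k+1}X^\alpha|\le C(1+[\alpha]_{k+1})\langle x\rangle^{-k},\tag{5.11}$$
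where $C=C(k,M,T)$.

By induction, the $x$-derivatives of $u_n$ have the required bounds. The time derivatives are then controlled by
$$\partial_tu_n+\alpha_n\partial_xu_n+\tfrac12\alpha_n^2+f=0.\tag{5.12}$$
Set $d_n=\alpha_{n+1}-\alpha_n$. Subtracting consecutive equations gives
$$u_n-u_{n+1}=\tfrac12\int_t^Td_n^2(s,X_s^{\alpha_{n+1}})\,ds\ge0 .\tag{5.13}$$
Differentiating (5.12) gives
$$(\partial_t+\alpha_n\partial_x)\alpha_{n+1}=\partial_xf-d_n\partial_x\alpha_n .\tag{5.14}$$

An action density with mean $\bar a$ satisfies $-\frac12\int a^2\pi\,da+\gamma\mathcal E_\pi\le c_\gamma-\frac12\bar a^2$, with equality for $\mathcal N(\bar a,\gamma)$. This gives the formula for $J^{MFC}(\pi_n)$. Its linear derivative is $y\mapsto-y\,\partial_xu_n(t,\bar\mu)$, up to a constant. Hence (PI) yields $\mathcal N(\alpha_{n+1},\gamma)$. By Jensen's inequality, no policy has value above $c_\gamma(T-t)-u^*$.

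Now solve
$$\ddot X=\partial_xf(t,X),\qquad X_T=z,\qquad\dot X_T=0 .\tag{5.15}$$
Convexity gives $1\le\partial_zX_t\le C$ and $-C\le\partial_z\dot X_t\le0$. Thus $\alpha^*(t,X_t)=\dot X_t$ defines a smooth feedback that is Lipschitz and nonincreasing in $x$. It satisfies $(\partial_t+\alpha^*\partial_x)\alpha^*=\partial_xf$. By (5.14), one step of (4.2) leaves it unchanged. Its cost therefore solves the Hamilton–Jacobi equation and equals $u^*$ by verification. This proves Lemma 4.1. Since $\partial_zX\ge1$, equation (5.15) also shows that $F_*$ is continuous on $\mathcal C$ for the seminorm $|\cdot|_2$.

For Proposition 4.5, the decoupled value is affine in the agent's position, which gives the recursion for $\beta_n$ in (4.3). Each $\beta_n$ is Lipschitz and nonincreasing in $x$. By (5.15), $\alpha^*$ is a fixed point of this recursion.

Along an optimal path $X^*$, put $e_n(t)=|\beta_n-\alpha^*|(t,X_t^*)$. Monotonicity gives $|X_s^{\beta_n}(t,X_t^*)-X_s^*|\le\int_t^se_n$. Therefore
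$$e_{n+1}(t)\le\|\partial_x^2f\|_\infty\int_t^T(T-s)e_n(s)\,ds .$$
Iterating this inequality proves the claim. ∎

### 5.5 A perturbation estimate

We prove Theorem 4.3 by changing $F_n$ at will through a perturbation that is small in $|\cdot|_n$. A narrow bump in the cost loses one derivative at each step, provided that trajectories of consecutive iterates coincide on a time interval. Section 5.6 constructs such coincidences, and Section 5.7 follows the bump through them.

For a second cost $\tilde f=f+\delta f$, tildes denote its iterates and $\delta$ denotes differences. By (5.12),
$$(\partial_t+\tilde\alpha_m\partial_x)\delta u_m=-h_m,\qquad h_m=\delta f-d_m\,\delta\alpha_m+\tfrac12(\delta\alpha_m)^2 .\tag{5.16}$$

**Lemma 5.3.** *Let $f,\tilde f\in S^2$ with $[f]_{n+3}+[\delta f]_{n+1}\le M$. Then*
$$[\delta u_m]_j+[\delta\alpha_m]_j\le C(n,M,T)\,[\delta f]_{m+j}\qquad(m\le n,\ \ m+j\le n+2).$$

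*Proof.* By (5.11) and induction, $[u_m]_{n+3-m}\le C$ for $m\le n$. Hence $[d_m]_{n+2-m}\le C$.

We now induct on $m$, starting from $\delta\alpha_0=0$. Put $k=n+1-m\ge1$. The bounds for $\delta\alpha_m=-\partial_x\delta u_{m-1}$ come from the previous step. In particular $[\delta\alpha_m]_k\le C$. Leibniz's rule gives $[h_m]_1\le C$ and
$$[h_m]_j\le C([\delta\alpha_m]_j+[\delta f]_j),\qquad j\le k+1 .$$
Differentiate $\delta u_m=\int_t^Th_m(s,X_s^{\tilde\alpha_m})ds$ and use (5.11). This gives $[\delta u_m]_j\le C[h_m]_j$ for $j\le k$. For $j=k+1$, the only additional term is $C[h_m]_1[\delta\alpha_m]_{k+1}$. ∎

In particular, $F_m$ changes little, uniformly over a compact subset of $S^2$, under perturbations that are small in $|\cdot|_{m+1}$.

### 5.6 A quadratic cost with coinciding trajectories

Fix $n\ge2$ and $\tau<t_1<t_2<T$. Let $Q$ be any positive multiple of $\exp\{-1/((t-\tau)(t_2-t))\}$ on $(\tau,t_2)$, extended by zero. Choose consecutive closed intervals of positive length, listed in increasing time,
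$$G_n,\ I_n,\ G_{n-1},\ I_{n-1},\ \dots,\ G_1,\ I_1,\ G_0 .$$
The first begins at $t_1$ and the last ends before $t_2$.

**Lemma 5.4.** *There is a smooth function $\ell(t)$, zero before $\tau$ and after $G_0$, and analytic on $(\tau,t_1)$, with the following property. For the cost $\frac12Qx^2+\ell x$ there are $\alpha_m$-trajectories $X^m$ on $[t_1,T]$, with $X^0=0$, such that for $1\le m\le n$:*

*(a) On $I_m$ we have $X^m=X^{m-1}$, $d_{m-1}(t,X^m_t)=0$ and $d_m(t,X^m_t)\ne0$.*

*(b) We have $d_{m-1}(t,X_t^m)\ne0$ for almost every $t$ in $\bigcup_{l\le m}G_l\cup\bigcup_{l<m}I_l$.*

*Moreover, $d_{n-1}(t_1,X^n_{t_1})\ne0$.*

*Proof.* All feedbacks are affine in $x$. The slopes $A_m=-\partial_x\alpha_m$ and $P_m=\partial_xd_m$ do not depend on $\ell$ and are analytic on $(\tau,t_2)$. On that interval, (4.2) gives $A_m>0$ for $m\ge1$. Thus $P_0=-A_1<0$, and (5.13) gives $P_m>0$ for $m\ge1$. Since $P_0+P_1=-A_2$, none of the sums $P_m+P_{m+1}$ vanishes.

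Along an $\alpha_m$-trajectory $X$, put
$$D_l=d_l(t,X_t),\qquad\Phi_0=-QX-\ell,\qquad\Phi_l=P_{l-1}D_{l-1}\quad(l\ge1).$$
Subtracting consecutive equations (5.14) gives the closed linear system
$$\dot X=\sum_{j<m}D_j,\qquad\dot D_l=-\Phi_l+A_lD_l+P_l\sum_{l\le j<m}D_j\quad(l<m),\tag{5.17}$$
$$\dot D_m=-\Phi_m+A_mD_m,\qquad\dot D_{m+1}=A_{m+1}D_{m+1}-(P_m+P_{m+1})D_m .\tag{5.18}$$

We construct $\ell$ backward in time, maintaining the following property:

(∗) There is a point $z_m$ at which $d_0,\dots,d_{m-1}$ and $Qx+\ell$ vanish throughout $I_m$, while $d_m$ does not vanish.

The constant $z_m$ is then an $\alpha_m$-trajectory on $I_m$, and $X^m$ is its continuation. We start with $\ell=0$ after $G_0$ and $z_0=0$, where all $d_l$ vanish.

Suppose that $\ell$ is defined after $G_m$. We may prescribe $\Phi_m$ along $X^m$ on $G_m$ to be any smooth function that is flat at the right endpoint. Indeed, (5.17) determines successively $D_{m-1},\Phi_{m-1},\dots,D_0,\Phi_0$, all flat at that endpoint. It then determines $X$ and $\ell=-\Phi_0-QX$. This extends $\ell$ smoothly. By uniqueness for the linear system, these functions agree with those of the resulting iteration.

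For $m<n$, we choose $\Phi_m$ so that $(D_m,D_{m+1})=(0,1)$ at the left endpoint of $G_m$. Integrating factors reduce (5.18) to $\dot y_1=-\phi$, $\dot y_2=-wy_1$. Here $w$ is analytic and nowhere zero, and $\phi$ is $\Phi_m$ times a positive analytic function. Up to constants, the left endpoint values are $\int\phi$ and $\int\phi W$, where $W$ is a primitive of $w$.

The functions $1$ and $W$ are linearly independent. Hence any endpoint values are reached by $\phi=\psi\cdot(c+c'W)$, where $\psi$ is flat at both endpoints and is positive and analytic in between. The resulting $\Phi_m$ is not identically zero. For $m\ge1$ this is because $D_m\ne0$ at the right endpoint, and for $m=0$ because $D_0=D_1=0$ there.

Setting $\Phi_m=0$ on $I_{m+1}$ gives (∗) at the next level, with $X^m=z_{m+1}$. This proves (a).

On $G_n$, take $\Phi_n$ flat at the right endpoint, and positive and analytic elsewhere. This gives the last assertion of the lemma. Set $\ell=0$ before $\tau$. Whitney's extension theorem [27] extends a smooth jet on a closed set to a smooth function that is analytic off that set. We use it to define $\ell$ on $(\tau,t_1)$.

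It remains to prove (b). On $G_m$, the function $D_{m-1}=\Phi_m/P_{m-1}$ is analytic in the interior and not identically zero. Suppose that $D_{m-1}$ vanishes on a subset of positive measure of $I_l$ or $G_l$, with $l<m$. The derivative of a smooth function vanishes almost everywhere on its zero set. Hence (5.17) forces $D_{m-1},\dots,D_0,\Phi_0$ to vanish almost everywhere on this subset.

On $I_l$ this is impossible, since $z_l$ is the only zero of $d_0$ and $d_l(t,z_l)\neq0$. On $G_l$, analyticity makes these functions vanish on the whole interval. For $l\ge1$, the right endpoint gives the same contradiction. For $l=0$, we get $X=0$ and $\ell=0$ on $G_0$, contrary to the construction. ∎

### 5.7 Controlling one more iterate

**Proposition 5.5.** *Let $n\ge2$, let $\Omega$ be a compact metric space, and let $\omega\mapsto f^\omega\in\mathcal C$ be continuous. Suppose that all $f^\omega$ vanish after some $t_0\in(\tau,T)$. For any $\zeta,M>0$ there are continuous families $f_\pm^\omega\in\mathcal C$, vanishing after a common time smaller than $T$, such that*
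$$|f_\pm^\omega-f^\omega|_n<\zeta,\qquad\pm F_n(f_\pm^\omega)\ge M\qquad(\omega\in\Omega).$$

*Proof.* Fix a sign, and choose $t_0<t_1<t_2<T$. We make three perturbations, each smaller than $\zeta/3$ in $|\cdot|_n$.

*Step 1: analytic approximation.* Extend $f^\omega$ by zero in time and convolve it with a Gaussian in $(t,x)$. Multiply the result by $\exp\{-\delta/((t-\tau)(t_1-t))\}$ on $(\tau,t_1)$ and by zero elsewhere.

Since $f^\omega$ is flat at $\tau$ and $t_1$, this approximates $f^\omega$ in $S^2$, uniformly in $\omega$, if first $\delta$ and then the Gaussian variance are small. The new costs belong to $\mathcal C$, are entire in $x$, and are analytic on $(\tau,t_1)\times\mathbb R$.

*Step 2: adding the quadratic cost.* With $Q,\ell$ from Lemma 5.4, add
$$\tfrac12Q(t)(x-\xi)^2+\lambda\ell(t)(x-\xi),\qquad\lambda\ne0 .$$
After $t_1$ this is the entire cost. So Lemma 5.4 holds there for the trajectories $\xi+\lambda X^m$, and the values of the $d_l$ along them are multiplied by $\lambda$. Choose the sign of $\lambda$ so that $\pm d_n<0$ along the $n$-th trajectory on $I_n$.

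Let $\Xi(\omega,\xi)=X^{\alpha_n}_{t_1}(\tau,0)$. Let $R-2$ bound its absolute value before the quadratic cost is added. Take first $Q$ and then $|\lambda|$ small. By Lemma 5.3,
$$\xi\mapsto\Xi(\omega,\xi)-\lambda X^n_{t_1}$$
is a contraction of $[-R,R]$, uniformly in $\omega$. We take $\xi=\xi(\omega)$ to be its fixed point, which is continuous in $\omega$.

From now on, $f$ denotes the resulting cost and $X^m$ the transformed trajectories. Thus $X^0=\xi$, and $X^n$ extends backward to $X^n_\tau=0$.

By analytic dependence of ODEs on initial data and induction, each $\alpha_m$ extends to a function continuous in $t\in[0,T]$ and holomorphic in $x$ near the real axis. Splitting the integral in (4.2) at a time below $t_1$ shows, again by induction, that $\alpha_m$ is jointly analytic on $(\tau,t_1)\times\mathbb R$. Hence $d_{n-1}(t,X^n_t)$ is analytic on $(\tau,t_1)$. It is nonzero at $t_1$. With Lemma 5.4(b), this gives
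$$d_{n-1}(t,X_t^n)\ne0\quad\text{for almost every }t\in[\tau,\max G_0]\setminus I_n .\tag{5.19}$$

*Step 3: adding a narrow bump.* Take a smooth $\chi$ supported in $G_0$ with $\int\chi=1$. Take $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi(y)=y^{n+1}$ for $|y|\le1$. For a fixed $\theta\in\mathbb R$, set
$$\delta f=\theta\,\varepsilon^{n+1}\chi(t)\,\varphi\big((x-\xi)/\varepsilon\big).$$
Then $|\delta f|_n=O(\varepsilon)$. Since $n\ge2$ and $Q$ is bounded below on $G_0$ by a positive constant, $f+\delta f\in\mathcal C$ for small $\varepsilon$. Lemma 5.3 gives, on bounded sets,
$$|\partial_x^j\delta u_m|+|\partial_x^j\delta\alpha_m|=O(\varepsilon^{n+1-m-j})\qquad(m\le n,\ m+j\le n+2).\tag{5.20}$$

All limits below are taken along arbitrary sequences with $\varepsilon\to0$ and $\omega$ convergent. The unperturbed objects depend continuously on $\omega$, so the final limit is uniform on $\Omega$.

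Fix $1\le m\le n$ and put $p=n+1-m$. Let $\tilde X$ be an $\tilde\alpha_m$-trajectory with $\tilde X-X^m\to0$ uniformly. Apply (5.16) at level $m-1$, and its $x$-derivative, to $v=\delta u_{m-1}$. Using (5.20), we get
$$\frac d{ds}v(s,\tilde X_s)=-\tilde d_{m-1}\,\delta\alpha_m+O(\varepsilon^{p+1}),\qquad\frac d{ds}\partial_xv(s,\tilde X_s)=-\tilde d_{m-1}\,\partial_x\delta\alpha_m+O(\varepsilon^p).$$
Divide these by $\varepsilon^p$ and $\varepsilon^{p-1}$ respectively. The left sides become derivatives of functions of size $O(\varepsilon)$, so they tend to zero as distributions. Also $\tilde d_{m-1}(s,\tilde X_s)\to d_{m-1}(s,X_s^m)$ uniformly. Therefore the bounded functions
$$\varepsilon^{-p}\delta\alpha_m(s,\tilde X_s),\qquad\varepsilon^{1-p}\partial_x\delta\alpha_m(s,\tilde X_s)\tag{5.21}$$
converge weak-$*$ to zero on the set $\{s:d_{m-1}(s,X^m_s)\ne0\}$. They vanish identically after $G_0$.

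*Step 4: propagation through the iterates.* For $0\le m<n$, $t\in I_{m+1}$ and $|y|<1$, we claim that
$$\psi_m^\varepsilon(t,y):=\varepsilon^{-(n+1-m)}\,\delta u_m(t,X_t^m+\varepsilon y)\longrightarrow\theta\,\kappa_m(t)\,y^{n+1-m}.\tag{5.22}$$
Here $\kappa_m$ is continuous, nowhere zero, and independent of $\theta$ and $\omega$. By (5.20), $\psi_m^\varepsilon(t,\cdot)$ is bounded in $C^{n+2-m}$. So (5.22) implies convergence in $C^{n+1-m}_{\mathrm{loc}}(-1,1)$ for each $t$.

For $m=0$ the claim holds with $\kappa_0=1$. Let $1\le m<n$, so that $p\ge2$. Let $\tilde X$ be the $\tilde\alpha_m$-trajectory starting from $(t,X_t^m+\varepsilon y)$. Since $\alpha_m$ is affine after $t_1$ and $\delta\alpha_m=O(\varepsilon^2)$,
$$\tilde X_s=X_s^m+\varepsilon yY_m(t,s)+O(\varepsilon^2),\qquad Y_m(t,s)=e^{-\int_t^sA_m}\in(0,1].$$
By (5.16) and (5.20),
$$\psi_m^\varepsilon(t,y)=-\int_t^Td_m(s,X_s^m)\,\varepsilon^{-p}\delta\alpha_m(s,\tilde X_s)\,ds+o(1).$$

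On $I_{m+1}$ the factor $d_m$ vanishes. By Lemma 5.4(b) and (5.21), the other intervals except $I_m$ contribute $o(1)$. On $I_m$ we have $X^m=X^{m-1}$, so the induction hypothesis gives
$$\varepsilon^{-p}\delta\alpha_m(s,\tilde X_s)\longrightarrow-(p+1)\,\theta\,\kappa_{m-1}(s)\,\big(yY_m(t,s)\big)^p .$$
Dominated convergence proves (5.22) with
$$\kappa_m(t)=(p+1)\int_{I_m}d_m(s,X_s^m)\,\kappa_{m-1}(s)\,Y_m(t,s)^p\,ds .$$
The integrand is continuous and never zero, so $\kappa_m(t)\neq0$.

*Step 5: the $n$-th iterate.* Let $\tilde X=X^{\tilde\alpha_n}(\tau,0)$ and $y^\varepsilon=(\tilde X-X^n)/\varepsilon$. Then $y^\varepsilon_\tau=0$, and
$$\dot y^\varepsilon=\partial_x\alpha_n(s,X_s^n)\,y^\varepsilon+\varepsilon^{-1}\delta\alpha_n(s,\tilde X_s)+O(\varepsilon).$$
The functions $y^\varepsilon$ are uniformly Lipschitz. By (5.19) and (5.21), any limit $y$ vanishes up to the start of $I_n$. On $I_n$, as long as $|y|<1$, (5.22) gives $\dot y=(\partial_x\alpha_n-2\theta\kappa_{n-1})y$. Hence $y=0$ on $I_n$ too.

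The $C^2$ convergence in (5.22), together with (5.21), now yields
$$\partial_x\delta\alpha_n(s,\tilde X_s)\overset{*}{\rightharpoonup}-2\theta\kappa_{n-1}(s)\mathbf 1_{I_n}(s).$$
Let $Y_s=\partial_xX_s^{\alpha_n}(\tau,0)>0$. The perturbed Jacobian $\tilde Y_s=\exp\int_\tau^s\partial_x\tilde\alpha_n$ converges uniformly to $Y_sZ_s$, where
$$Z_s=\exp\Big(-2\theta\int_{I_n\cap[\tau,s]}\kappa_{n-1}\Big).$$

On $I_n$ we have $\Phi_n=0$. By (5.18), $E=d_n(s,X_s^n)Y_s$ is constant there, and $\pm E<0$ by our choice of $\lambda$. Since $\partial_xh_n=-d_n\partial_x\delta\alpha_n+O(\varepsilon)$, equation (5.16) gives
$$F_n(f+\delta f)-F_n(f)=\int_\tau^T\partial_xh_n(s,\tilde X_s)\,\tilde Y_s\,ds\longrightarrow E\int_{I_n}2\theta\kappa_{n-1}Z\,ds=E\big(1-e^{-2\theta\bar\kappa}\big),$$
where $\bar\kappa=\int_{I_n}\kappa_{n-1}\ne0$.

By compactness, $F_n(f)$ is bounded on $\Omega$ and $|E|$ is bounded away from zero. Choose $-\theta\bar\kappa$ large, and then $\varepsilon$ small. The family $f+\delta f$ has the required properties. ∎

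### 5.8 Proof of Theorem 4.3

*Step 1: the first two iterates and the optimum.* Consider costs $\frac12Qx^2+\ell x$, with $Q$ as in Section 5.6 and arbitrary $\ell\in C_c^\infty(\tau,t_2)$. Write $\alpha_m=-A_mx-B_m$ and $\alpha^*=-A_*x-B_*$. By (5.14) and (5.15),
$$\dot B_1=-\ell,\qquad\dot B_2=A_1B_2-(A_1-A_2)B_1-\ell,\qquad\dot B_*=A_*B_*-\ell,$$
$$\dot A_2=2A_1A_2-A_1^2-Q,\qquad\dot A_*=A_*^2-Q .$$
Hence $F_i=\int k_i\ell$ for $i\in\{0,1,*\}$, where $k_i(\tau)=1$ and
$$k_0'=0,\qquad k_1'=-A_2e^{-\int_\tau^tA_1},\qquad k_*'=-A_*e^{-\int_\tau^tA_*}.$$

Since $Q(\tau)=0$, we have $k_*'(\tau)<0$, $k_*''(\tau)=0$ and $k_1''(\tau)=A_1(\tau)P_1(\tau)>0$. The three kernels are therefore linearly independent. So there is an affine family $f_1(\theta_0,\theta_1)\in\mathcal C$ with
$$F_0=c_0+\theta_0,\qquad F_1=c_1+\theta_1,\qquad F_*=c_* .$$

*Step 2: induction.* Let $n\ge2$. Suppose that $f_{n-1}:[-1,1]^n\to\mathcal C$ is continuous and vanishes after a common time smaller than $T$. Apply Proposition 5.5 with $M=|c_n|+1$, and set
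$$f_n(\theta_0,\dots,\theta_n)=\tfrac{1+\theta_n}2f_+(\theta_0,\dots,\theta_{n-1})+\tfrac{1-\theta_n}2f_-(\theta_0,\dots,\theta_{n-1}).$$
Choose the tolerance so that $|f_n-f_{n-1}|_n\le2^{-n}\zeta'$ and each $F_m$ with $m<n$ changes by at most $2^{-n}$. Lemma 5.3 allows this. Here $\zeta'>0$ is fixed so small that $|F_*-c_*|<\zeta$ for every cost in $\mathcal C$ within $\zeta'$ of the family $f_1$ in $|\cdot|_2$.

For every $m\le n$ we then have
$$\theta_m\big(F_m(f_n(\theta))-c_m\big)\ge\tfrac12\qquad\text{when }\theta_m=\pm1 .$$
The Poincaré–Miranda theorem [14] states that a continuous map on a cube has a zero if each component has opposite signs on the corresponding pair of faces. So there is $\theta^{(n)}$ with $F_m(f_n(\theta^{(n)}))=c_m$ for all $m\le n$.

*Step 3: passage to the limit.* Regard $f_n$ as a map on the compact space $[-1,1]^{\mathbb N}$. These maps converge uniformly, in every seminorm, to a continuous map $f_\infty$ with values in $\mathcal C$.

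Extend $\theta^{(n)}$ by zeros and extract a subsequence converging to some $\theta$. Along it, $f_n(\theta^{(n)})\to f:=f_\infty(\theta)$ in $S^2$. Each $F_m$ is continuous, so $F_m(f)=c_m$ for all $m$. The choice of $\zeta'$ gives $|F_*(f)-c_*|<\zeta$. ∎

### 5.9 Proof of Theorem 4.2

By Theorem 4.3, choose $f\in\mathcal C$ with $F_n(f)=0$ for all $n$ and $F_*(f)>1$.

We claim that $\alpha_n(t,0)=0$ for all $n$ and all $t\le\tau$. This holds for $n=0$. Suppose that it holds for $n$. Since $f=0$ before $\tau$, equation (5.14) at $x=0$ becomes
$$\partial_t\alpha_{n+1}=-\alpha_{n+1}\,\partial_x\alpha_n,\qquad\alpha_{n+1}(\tau,0)=0 .$$
So the claim holds for $n+1$.

Trajectories of $\alpha_n$ therefore cannot cross $0$ before time $\tau$. For $t<\tau$ and $x\ge0$, it follows that
$$u_n(t,x)\ge\min_{y\ge0}\Psi(y),\qquad\Psi(y)=\frac{(y-x)^2}{2(\tau-t)}+u^*(\tau,y),$$
whereas $u^*(t,x)=\min_{y\in\mathbb R}\Psi(y)$.

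If $x<\tau-t$, the convex function $\Psi$ satisfies $\Psi'(0)=F_*(f)-x/(\tau-t)>0$. Hence
$$u_n(t,x)\ge\Psi(0)>u^*(t,x)\qquad\text{for every }n .$$
The number $\Psi(0)$ does not depend on $n$, so Lemma 4.1 completes the proof. ∎

## 6 Concluding Remarks

The planner's iteration improves the value at every step and can still miss the optimum of a smooth concave problem. Idiosyncratic noise, a high temperature and a short horizon do not prevent this. The decoupled iteration never differentiates a policy with respect to the population, and it converges globally for both monotone games and concave control problems. For control, it requires access to the marginal rewards.

Several questions remain. First, the cost in Theorem 4.2 is smooth but not analytic, and we do not know whether analytic concave data can produce a failure. Second, Theorem 3.2 measures evaluation errors in the supremum norm. It gives no sample complexity for the stochastic approximation scheme of [26], which would need a statistical analysis over the space of measures. Finally, our convergence proof uses a constant volatility, and controlled volatility needs a different argument.
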